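\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,parent=section]{lemma}
\declaretheorem[name=Definition,sibling=lemma]{definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\TPS}{\mathrm{TPS}}
\newcommand{\CUQ}{\mathrm{CUQ}}

\title{A Short Proof of the Ordinal Truthful-in-Expectation\\ MMS Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of $m$ indivisible goods to $n$ strategic agents with additive valuations. Babaioff, Feige and Manaker Morag [FOCS 2026] showed that rankings alone suffice for a \emph{truthful-in-expectation (TIE)} mechanism that gives every agent a $\frac{1}{H_{n-1}+2}$ fraction of her \emph{maximin share (MMS)} ex-post, where $H_k$ is the $k$-th harmonic number. We give a short proof of their theorem. The main step of the original proof builds partial fractional allocations and then repairs them, by matrix completion, to match a truthful fractional mechanism. We replace that step with an explicit rule that divides each unpicked good in the proportions $1:\frac12:\frac13:\cdots$. The rule matches the truthful mechanism by symmetry, so there is nothing to repair.

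All guarantees of the theorem are retained. The mechanism is ordinal and ex-ante proportional, its bound holds for the truncated proportional share (TPS), and it outputs in polynomial time a distribution over at most $nm$ allocations.
\end{abstract}

\section{Introduction}

A basic goal in \emph{fair division} is to give every agent a bundle that is worth her fair share. When goods are indivisible, a standard benchmark is the \emph{maximin share} of Budish~\cite{Bud11}: the largest value that all $n$ bundles of a partition can reach, as measured by the agent. With additive valuations it may be impossible to give everyone her MMS, but a constant fraction of it is always attainable~\cite{KPW18}.

The problem is harder when valuations are private. Already for two agents, a deterministic truthful mechanism that allocates all $m$ goods can promise only an $O(1/m)$ fraction of the MMS~\cite{ABCM17}. Randomization helps if we ask for \emph{truthfulness in expectation}, while still requiring fairness in every realized allocation. Bu and Tao~\cite{BT25} obtained $\frac1n$-MMS in this model. Babaioff, Feige and Manaker Morag~\cite{BFM26} improved the fraction to $\frac{1}{H_{n-1}+2}$ with a mechanism that sees only the agents' rankings of the goods. No algorithm restricted to rankings can exceed $\frac{1}{H_n}$, truthful or not~\cite{ABM16}.

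\subsection{Our Result}

We give a simpler proof of the following theorem, which is Theorem~1 of~\cite{BFM26}. The statement includes the two strengthenings established there: the mechanism is ordinal, and the guarantee holds for the TPS.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For $n\ge2$ additive agents and $m\ge1$ indivisible goods, there is an ordinal distributional mechanism that is TIE, ex-ante proportional, and $\frac{1}{H_{n-1}+2}$-$\TPS$ ex-post, and hence $\frac{1}{H_{n-1}+2}$-$\MMS$ ex-post. It runs in polynomial time and explicitly lists a distribution over at most $nm$ allocations.
\end{restatable}

The proof uses no lemma of~\cite{BFM26}. Its only outside tools are the Birkhoff--von Neumann theorem and basic solutions of linear programs.

\subsection{Overview of Our Proof}

\paragraph{The truthful fractional mechanism.}
We start from the \emph{cyclic-unit-quota} mechanism of~\cite{BFM26}. The agents sit on a circle. In run $j$ they pick one good each, going around the circle and ending with agent $j$, who also receives the set $U_j$ of unpicked goods. Choosing a run uniformly at random is truthful and ex-ante proportional. So is any other lottery in which each agent gets each good with the same probability.

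For ex-post fairness the unpicked goods must be shared. As observed in~\cite{BFM26}, the agent who is $d$-th from the end needs about a $\frac{1}{dH_n}$ fraction of them. The difficulty is to provide these fractions without changing any probability, although the sets $U_j$ differ from run to run.

\paragraph{The earlier solution.}
The proof in~\cite[Section~4]{BFM26} first fixes the fractions in a portion matrix, and then cancels those that an agent is not entitled to. This leaves goods partly unallocated and agents short of their probabilities. A matrix completion algorithm fills both kinds of deficit. One must prove that this algorithm is correct, that its hypotheses hold, and that its output does not spoil the later rounding.

\paragraph{The harmonic split.}
We first decide who shares a good, and only then assign the fractions. Call $i$ a \emph{claimant} of $x$ if $x\in U_i$. Whenever $x$ is unpicked, divide it among its claimants in the proportions $1:\frac12:\frac13:\cdots$, from the last to pick to the first. A good with $s$ claimants is unpicked in exactly $s$ runs, and over these runs each claimant takes each of the $s$ places once. She therefore collects exactly one unit of the good, as she did before. Skipping the non-claimants can only move her to a better place, so she also gets the fraction that she needs.

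This rule is the new ingredient. It removes the portion matrices, the partial allocations and the completion argument. What remains is to round each run and to count the goods that an agent misses.

\subsection{Additional Related Work}

\subsubsection{Truthful Fair Mechanisms}

The closest work is~\cite{BFM26}, to which we owe the fractional mechanism, the harmonic weights, and the plan of sharing the unpicked goods, rounding, and reducing the support. Our Lemmas~\ref{lem:cuq} and~\ref{lem:two-runs} are versions of facts proved there. That paper credits Aziz and Ye~\cite{AY14} for the idea of re-implementing a lottery over truthful mechanisms.

Ma, Tao and Wang~\cite{MTW26} have since obtained a TIE mechanism that is $\frac16$-TPS ex-post and ex-ante envy-free. Their ratio is the better one for $n\ge32$. It necessarily relies on cardinal values, so it does not imply Theorem~\ref{thm:main}. Babaioff and Frosh~\cite{BF26} show that no TIE mechanism exceeds $\frac{9}{10}$-MMS for $n\ge3$. Without incentive constraints, Halpern and Shah~\cite{HS21} obtained $\frac{1}{2H_n}$-MMS from rankings.

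\subsubsection{Best-of-Both-Worlds and Rounding}

Combining ex-ante and ex-post guarantees is the subject of the \emph{Best-of-Both-Worlds} literature~\cite{AFSV24,BEF22}. Our Lemma~\ref{lem:round} is a weak form of the \emph{faithful implementation} lemma in~\cite{BEF22}; see also~\cite{BCKM13}. We include its usual proof, which cuts bundles into unit slots as in Shmoys and Tardos~\cite{ST93}.

\subsection{Discussion}

The harmonic split works because the fraction an agent needs depends only on her position, and decreases with her distance from the end. The portion matrices of~\cite{BFM26} are more general, and that paper uses their generality in its second theorem, an almost-TIE cardinal mechanism. We do not reprove that theorem or its two-agent theorem. We also leave the gap between $\frac{1}{H_{n-1}+2}$ and $\frac1{H_n}$ as it was.

\section{Preliminaries}

Let $\M$ be a set of $m$ goods and let $\N=[n]$ be the set of agents. Agent $i$ has a nonnegative additive valuation $v_i$. A \emph{ranking} is a strict order on $\M$. It is \emph{consistent} with $v_i$ if values do not increase along it. We write $H_k=\sum_{t=1}^k\frac1t$.

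An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $\M$ into possibly empty bundles. A \emph{fractional allocation} is a nonnegative matrix $f$ with $\sum_i f_{i,x}=1$ for each good $x$, and its value to agent $i$ is $v_i(f)=\sum_x f_{i,x}v_i(x)$. A distribution over allocations \emph{induces} $f$ if $\Pr[x\in A_i]=f_{i,x}$ for all $i$ and $x$. By additivity, the expected value of agent $i$ is then $v_i(f)$.

\subsection{Mechanisms}

An \emph{ordinal distributional mechanism} receives a ranking from each agent and outputs a list of allocations with their probabilities. An agent is \emph{truthful} if her ranking is consistent with her valuation. The mechanism is \emph{TIE} if, whatever the others report, every truthful report maximizes her expected value. Converting reported valuations to rankings, with ties broken by index, turns such a mechanism into a direct-revelation TIE mechanism.

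\subsection{Fairness}

The \emph{maximin share} of agent $i$ is $\MMS_i=\max_A\min_k v_i(A_k)$, where $A$ ranges over all allocations. Her \emph{truncated proportional share}~\cite{BEF22} is
\begin{equation}\label{eq:tps}
\TPS_i=\min\left\{\frac{v_i(R)}{d}\;:\;d\in[n],\ R\subseteq\M,\ |\M\setminus R|\le n-d\right\}.
\end{equation}
For each $d$ the minimum is attained by deleting her most valuable goods, so this is the recursive definition used in~\cite{BFM26}, unrolled. Deleting at most $n-d$ goods leaves at least $d$ bundles of any partition intact. Hence $\MMS_i\le\TPS_i$.

A mechanism is \emph{$\rho$-$\TPS$ ex-post} if every allocation in its support gives every truthful agent $i$ value at least $\rho\cdot\TPS_i$, and likewise for the MMS. It is \emph{ex-ante proportional} if her expected value is at least $v_i(\M)/n$.

If $m<n$ then every TPS is zero, and giving all goods to a uniformly random agent satisfies Theorem~\ref{thm:main}. From now on we assume $m\ge n$.

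\section{The Truthful Fractional Mechanism}

Fix the reported rankings, and read the names of agents modulo $n$. In \emph{run} $j\in[n]$, starting with all goods available, the agents $j+1,j+2,\dots,j+n=j$ in turn each pick their highest-ranked available good. We use the following notation.
\begin{itemize}
\item $R_{ij}$ is the set of goods available at the turn of agent $i$ in run $j$, and $y_{ij}\in R_{ij}$ is her pick.
\item $d_{ij}\in[n]$ is her position in run $j$, counted from the end. Thus $d_{jj}=1$ and $|\M\setminus R_{ij}|=n-d_{ij}$.
\item $U_j$ is the set of $m-n$ goods that nobody picks in run $j$.
\end{itemize}

\begin{definition}[\cite{BFM26}]
The \emph{cyclic-unit-quota} fractional allocation is induced by choosing a uniformly random run $j$, giving each agent her pick, and giving $U_j$ to agent $j$. That is,
\begin{equation}\label{eq:cuq}
n\cdot\CUQ_{i,x}=\bigl|\{j: y_{ij}=x\}\bigr|+1[x\in U_i].
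\end{equation}
\end{definition}

\begin{lemma}\label{lem:cuq}
A mechanism that induces $\CUQ$ on every profile of reports is TIE and ex-ante proportional.
\end{lemma}

\begin{proof}
Since $R_{ii}=U_i\cup\{y_{ii}\}$, the expected value of agent $i$ is
\[
\frac1n\Bigl(v_i(R_{ii})+\sum_{j\ne i}v_i(y_{ij})\Bigr).
\]
None of the sets $R_{ij}$ depends on her report, and a truthful report makes each $y_{ij}$ a most valuable good of $R_{ij}$. This proves TIE.

Let $w_1\ge\dots\ge w_m$ be her values for the goods, and suppose that she is truthful. In the runs $j\ne i$ she is $k$-th to pick once for each $k\in[n-1]$, and that pick is worth at least $w_k$. The set $R_{ii}$ omits $n-1$ goods, so it is worth at least $w_n+\dots+w_m$. The total is at least $v_i(\M)$.
\end{proof}

\section{Implementing the Fractional Mechanism}

We write $\CUQ$ as an average of $n$ fractional allocations, one for each run. We then show that each agent shares in most of the goods available at her turn, and that rounding costs her at most one good.

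\subsection{The Harmonic Split}

The \emph{claimants} of a good $x$ are the agents in $S_x=\{i: x\in U_i\}$. Note that $S_x$ is also the set of runs in which $x$ is unpicked.

\begin{definition}\label{def:split}
The fractional allocation $f^{(j)}$ gives each pick $y_{ij}$ entirely to agent $i$. For each $x\in U_j$, it lists the claimants of $x$ in the order in which they appear in $j,j-1,\dots,j-n+1$, and gives the $k$-th of them the fraction
\[
\frac{1}{k\cdot H_{|S_x|}}
\]
of $x$. All other entries are zero.
\end{definition}

For $x\in U_j$ the list is nonempty, as it begins with $j$, and the fractions sum to $1$. So $f^{(j)}$ is a fractional allocation. Figure~\ref{fig:split} gives an example.

\begin{figure}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|cccc}
Run & List of claimants & Agent 1 & Agent 2 & Agent 3 & Agent 4\\\hline
1 & $1,4,2$ & $6/11$ & $2/11$ & $0$ & $3/11$\\
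2 & $2,1,4$ & $3/11$ & $6/11$ & $0$ & $2/11$\\
4 & $4,2,1$ & $2/11$ & $3/11$ & $0$ & $6/11$
\end{tabular}
\caption{The split of a good $x$ with $S_x=\{1,2,4\}$, for $n=4$. Each claimant collects one unit in total. In run 3 the good is picked, and stays with its picker.}
\label{fig:split}
\end{figure}

\begin{lemma}\label{lem:split}
We have $\frac1n\sum_{j}f^{(j)}=\CUQ$. Moreover, $f^{(j)}_{i,x}\ge\frac{1}{d_{ij}H_n}$ for every $x\in U_i\cap U_j$.
\end{lemma}

\begin{proof}
Fix a good $x$. The picks account for the first term of~\eqref{eq:cuq}. The good is split in the runs $j\in S_x$, and the lists for these runs are the $|S_x|$ cyclic rotations of one list. Each claimant therefore takes each place exactly once, and her fractions sum to $1$. Other agents get nothing from the splits. This accounts for the second term.

If $x\in U_i\cap U_j$, then $i$ is on the list for run $j$. Everyone ahead of her on the list picks after her in that run, so her place is at most $d_{ij}$. Finally, $H_{|S_x|}\le H_n$.
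\end{proof}

\subsection{Comparing Two Runs}

\begin{lemma}\label{lem:two-runs}
For all $i$ and $j$, at most $2d_{ij}-1$ goods of $R_{ij}$ lie outside $U_i\cap U_j$.
\end{lemma}

\begin{proof}
If an agent removes her top good from each of two nonempty sets $X\subseteq X'$, the inclusion is preserved, because the top good of $X'$ is either outside $X$ or also the top good of $X$.

Let $B=R_{ij}\setminus\{y_{ij}\}$. Run $j$ begins with the agents $j+1,\dots,i$, who start from $\M$ and leave $B$. Run $i$ ends with the same agents in the same order, who start from a subset of $\M$ and leave $U_i$. Hence $U_i\subseteq B$, and clearly $U_j\subseteq B$. Both sets have size $m-n$, while $|B|=m-n+d_{ij}-1$. So each of them omits $d_{ij}-1$ goods of $B$. Adding $y_{ij}$ gives the bound.
\end{proof}

\subsection{Rounding}

We use the Birkhoff--von Neumann theorem~\cite{Bir46} in its algorithmic form: a rational doubly stochastic $N\times N$ matrix can be written, in polynomial time, as a convex combination of at most $N^2$ permutation matrices.

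\begin{lemma}\label{lem:round}
Given the rankings and a rational fractional allocation $f$, one can compute in polynomial time a distribution that induces $f$, such that every allocation $A$ in its support and every truthful agent $i$ satisfy
\[
v_i(A_i)\ge v_i(f)-\max\{v_i(x): f_{i,x}>0\},
\]
where an empty maximum is zero.
\end{lemma}

\begin{proof}
Add $(n-1)m$ dummy goods of value zero, ranked last. Give agent $i$ the fraction $\bigl(m-\sum_x f_{i,x}\bigr)/\bigl((n-1)m\bigr)$ of each of them. Now all $nm$ goods are fully allocated, and each agent holds total mass $m$.

Lay the fractions of each agent along $[0,m]$ in the order of her ranking, and cut this interval into $m$ unit \emph{slots}. The amounts of the goods in the slots form a doubly stochastic $nm\times nm$ matrix. Decompose it into permutation matrices. For each of these, give every agent the real goods matched to her slots. The resulting distribution induces $f$.

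Let $\mu_t$ be the value to agent $i$ of the contents of her slot $t$, so that $\sum_t\mu_t=v_i(f)$. The good matched to slot $t<m$ occurs in that slot. It is thus worth at least as much as every good in slot $t+1$, and hence at least $\mu_{t+1}$. Summing over $t$ gives $v_i(A_i)\ge v_i(f)-\mu_1$, and $\mu_1$ is at most the stated maximum.
\end{proof}

\section{\texorpdfstring{An Ordinal TIE Mechanism Obtaining $\frac{1}{H_{n-1}+2}$-MMS}{An Ordinal TIE Mechanism Obtaining 1/(H(n-1)+2)-MMS}}

\mainthm*

\begin{proof}
Round each $f^{(j)}$ by Lemma~\ref{lem:round}, and let $D$ be the uniform mixture of the $n$ resulting distributions. This uses only the rankings. By Lemma~\ref{lem:split}, $D$ induces $\CUQ$, so Lemma~\ref{lem:cuq} gives TIE and ex-ante proportionality.

\medskip\noindent\emph{Ex-post fairness.}
Let $A$ be an allocation obtained by rounding $f^{(j)}$, and let $i$ be a truthful agent. Write
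\[
d=d_{ij},\qquad a=v_i(y_{ij}),\qquad F=U_i\cap U_j.
\]
Every good in $R_{ij}$ is worth at most $a$ to her, and $f^{(j)}$ gives her only goods from $R_{ij}$. It gives her all of $y_{ij}$, so $y_{ij}\in A_i$ and $v_i(A_i)\ge a$. By Lemmas~\ref{lem:round} and~\ref{lem:split}, also
\[
v_i(A_i)\ge v_i(f^{(j)})-a\ge\frac{v_i(F)}{dH_n}.
\]
Now~\eqref{eq:tps} and Lemma~\ref{lem:two-runs} yield
\[
d\cdot\TPS_i\;\le\; v_i(R_{ij})\;\le\; v_i(F)+(2d-1)a\;\le\;(dH_n+2d-1)\,v_i(A_i).
\]
Dividing by $d$ gives the guarantee, since $H_n+2-\frac1d\le H_n+2-\frac1n=H_{n-1}+2$.

\medskip\noindent\emph{Running time and support.}
The entries of each $f^{(j)}$ are rationals of polynomial bit length, so $D$ is computed in polynomial time. Treat the probabilities of the allocations in its support as nonnegative variables. Require that they sum to $1$, and that each agent $i<n$ gets each good $x$ with probability $\CUQ_{i,x}$; the same then holds for agent $n$. This is a feasible system of $(n-1)m+1\le nm$ linear equations. A basic feasible solution has at most that many nonzero entries, and can be found in polynomial time~\cite{Sch86}. The mechanism outputs this solution. It still induces $\CUQ$ and uses only allocations from the support of $D$, so all the guarantees above hold for it.
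\end{proof}

\end{document}
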